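\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\baselineskip=17pt

\title{A short proof that locally compact Nyikos inverse semigroups are compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bardyla proved that a locally compact, separable, first-countable, countably compact inverse topological semigroup must be compact. We give a short elementary proof, which uses neither the Stone--\v{C}ech compactification nor uncountable chains. Along the way we show that a first-countable countably compact inverse topological semigroup is compact as soon as its set of idempotents is compact. This reduces to semilattices Bardyla's conjecture that local compactness can be omitted.
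\end{abstract}

\section{Introduction}

Throughout, ``space'' means Hausdorff space. Following~\cite{B}, we say that a space is {\em Nyikos} if it is regular, separable, first-countable and countably compact. The name refers to the question of Nyikos whether a noncompact space of this kind can be constructed in ZFC. Consistent examples, even locally compact ones, were found by Franklin and Rajagopalan~\cite{FR} and by Ostaszewski~\cite{Ost}. The history of the problem is surveyed in~\cite{B}.

A {\em topological semigroup} is a space with a jointly continuous associative multiplication. A semigroup $S$ is {\em inverse} if for every $x\in S$ the equations $xyx=x$ and $yxy=y$ have exactly one common solution $y$, written $x^{-1}$. In an {\em inverse topological semigroup} the map $x\mapsto x^{-1}$ is not required to be continuous. The idempotents of an inverse semigroup $S$ commute, so they form a {\em semilattice} (a commutative semigroup in which $xx=x$ for all $x$), denoted by $E(S)$. For this and the other basic algebraic facts used below see~\cite[Chapter~5]{Howie}.

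Our purpose is to give a simple proof of the main result of~\cite{B}.

\begin{mainthm}[Bardyla]\label{main}
If the underlying space of an inverse topological semigroup $S$ is locally compact and Nyikos, then $S$ is compact.
\end{mainthm}

We derive it from two statements. The first one needs neither separability nor local compactness.

\begin{theorem}\label{reduction}
A first-countable countably compact inverse topological semigroup $S$ is compact if and only if $E(S)$ is compact.
\end{theorem}

The second is the special case of Main Theorem~\ref{main} that takes most of the work in~\cite{B}.

\begin{theorem}[Bardyla]\label{semilattice}
If the underlying space of a topological semilattice $X$ is locally compact and Nyikos, then $X$ is compact.
\end{theorem}

The only earlier proof known to us is the original one. There, Theorem~\ref{semilattice} is obtained by showing that a noncompact $X$ would contain an increasing or a decreasing chain of length $\w_1$, and then excluding each kind of chain separately. This relies on the results of Banakh and Bardyla on chain-compact semilattices~\cite{BB}, on a theorem of Banakh, Bonnet and Kubi\'s about means~\cite{BBK}, and on the extension of multiplication to the Stone--\v{C}ech compactification~\cite{BDG}. The passage from $E(S)$ to $S$ is made by examining a minimal element of $\beta S\setminus S$, after proving that $\beta S$ is an inverse semigroup.

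None of these tools is needed here. We apply one standard fact, that a perfect preimage of a compact space is compact, to two maps. For Theorem~\ref{reduction} the map is $x\mapsto(xx^{-1},x^{-1}x)$. For Theorem~\ref{semilattice} it is $x\mapsto(ax)_{a\in A}$, where $A$ is a countable subset of the semilattice; the point is that this map is injective on the closure of $A$. The deepest results we quote are the compactness of countable products of compact spaces and the Birkhoff--Kakutani theorem, which says that first-countable topological groups are metrizable~\cite[Theorem~3.3.12]{AT}.

Several ingredients come from earlier work. Lemma~\ref{inversion} is a special case of a result of Banakh and Gutik~\cite[Corollary~1]{BG}. The fibers of the first map above are the $\mathcal H$-classes, and their compactness is also used in~\cite[Section~5]{B}. The idea of using local compactness to show that an ideal is open, and then descending within its complement, appears in~\cite[Section~4]{B} for ideals associated with uncountable chains; we apply it to a different ideal. A relative of Theorem~\ref{reduction} is due to Banakh, Gutik, Potiatynyk and Ravsky~\cite[Theorem~3.1]{BGPR}: a Clifford topological semigroup on a regular countably compact space is metrizable if its idempotents form a metrizable $G_\delta$-set.

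Theorems~\ref{reduction} and~\ref{semilattice} are proved in Sections~\ref{secinv} and~\ref{secsl}, respectively. In Section~\ref{secmain} we combine them and comment on the role of local compactness.

\section{Countably compact inverse semigroups and their idempotents}\label{secinv}

A first-countable countably compact space is {\em sequentially compact}, that is, each of its sequences has a convergent subsequence. We use this without further mention. The next two lemmas are known, and we include their proofs for completeness.

\begin{lemma}[Folklore]\label{perfect}
Let $\varphi\colon X\to Y$ be a continuous map from a sequentially compact space to a first-countable compact space. If all fibers of $\varphi$ are compact, then $X$ is compact.
\end{lemma}

\begin{proof}
Let $F\subseteq X$ be closed and $y\in\overline{\varphi(F)}$. Choose $x_n\in F$ with $\varphi(x_n)\to y$. A subsequence of $(x_n)$ converges to some $x\in F$, and then $y=\varphi(x)$. So $\varphi$ is a closed map.

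Given an open cover of $X$, choose for each $y\in Y$ a finite union $U_y$ of its members with $\varphi^{-1}(y)\subseteq U_y$. The set $V_y=Y\setminus\varphi(X\setminus U_y)$ is an open neighborhood of $y$, and $\varphi^{-1}(V_y)\subseteq U_y$. Finitely many of the sets $V_y$ cover $Y$, and the corresponding sets $U_y$ cover $X$.
\end{proof}

\begin{lemma}[Banakh, Gutik]\label{inversion}
In a first-countable countably compact inverse topological semigroup the map $x\mapsto x^{-1}$ is continuous.
\end{lemma}

\begin{proof}
Otherwise there are a convergent sequence $x_n\to x$ and an open set $U\ni x^{-1}$ that contains no $x_n^{-1}$. After passing to a subsequence, $x_n^{-1}\to y\notin U$. Taking limits in $x_nx_n^{-1}x_n=x_n$ and $x_n^{-1}x_nx_n^{-1}=x_n^{-1}$ gives $xyx=x$ and $yxy=y$. Hence $y=x^{-1}\in U$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{reduction}}]
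The set $E(S)=\{x\in S: xx=x\}$ is closed, so it is compact if $S$ is. Conversely, let $E(S)$ be compact. By Lemma~\ref{inversion}, the map
$$\varphi\colon S\to E(S)\times E(S),\qquad \varphi(x)=(xx^{-1},x^{-1}x),$$
is continuous. By Lemma~\ref{perfect}, it suffices to show that each of the closed sets $H_{e,f}=\varphi^{-1}(e,f)$ is compact.

The set $H_{e,e}$ is the maximal subgroup of $S$ with identity $e$. By Lemma~\ref{inversion} it is a topological group, and by the Birkhoff--Kakutani theorem it is metrizable. Being closed in $S$, it is also countably compact. Hence $H_{e,e}$ is compact.

Now suppose that $H_{e,f}$ is nonempty and fix $a\in H_{e,f}$. For $x\in H_{e,f}$ the element $g=xa^{-1}$ has inverse $g^{-1}=ax^{-1}$. Since $xf=x$ and $af=a$, we have
$$gg^{-1}=xfx^{-1}=e,\qquad g^{-1}g=afa^{-1}=e,\qquad ga=xf=x.$$
Thus $H_{e,f}$ is a closed subset of the compact set $H_{e,e}\,a$.
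\end{proof}

\section{Nyikos semilattices}\label{secsl}

In this section $X$ is a Nyikos topological semilattice, ordered by letting $y\leq x$ when $xy=y$. For every $x\in X$ the set
$$\dn x=\{y\in X: xy=y\}=xX$$
is closed.

\begin{definition}
Put $K(X)=\{x\in X: \dn x \text{ is compact}\}$.
\end{definition}

If $y\leq x\in K(X)$, then $\dn y$ is a closed subset of $\dn x$, and so $y\in K(X)$.

\begin{lemma}\label{closure}
Every countable set $A\subseteq K(X)$ has compact closure in $X$.
\end{lemma}

\begin{proof}
Consider the continuous map
$$\varphi\colon\overline A\to\prod_{a\in A}\dn a,\qquad \varphi(x)=(ax)_{a\in A}.$$
Its domain is sequentially compact, and the countable product on the right is compact and first-countable. Suppose that $x,y\in\overline A$ and $\varphi(x)=\varphi(y)$. The closed set $\{z\in X: zx=zy\}$ contains $A$, hence it contains both $x$ and $y$. Therefore
$$x=xx=xy=yx=yy=y.$$
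So $\varphi$ is injective, and Lemma~\ref{perfect} applies.
\end{proof}

\begin{lemma}\label{open}
If $X$ is locally compact, then $K(X)$ is open.
\end{lemma}

\begin{proof}
Otherwise some sequence of points $x_n\notin K(X)$ converges to a point $x\in K(X)$. The compact set $\dn x$ lies in an open set $W$ with compact closure. Each $\dn x_n$ is closed and not compact, so we can pick $y_n\in\dn x_n\setminus W$. After passing to a subsequence, $y_n\to y\notin W$. But $x_ny_n=y_n$ gives $xy=y$, that is, $y\in\dn x\subseteq W$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{semilattice}}]
Write $K=K(X)$ and let $D=\{d_n:n\in\w\}$ be dense in $X$. If $K=X$, then $X=\overline D$ is compact by Lemma~\ref{closure}. So suppose that there is a point $c_0\in X\setminus K$. Define a sequence $c_0\geq c_1\geq\cdots$ in $X\setminus K$ by
$$c_{n+1}=
\begin{cases}
c_nd_n, & \text{if } c_nd_n\notin K;\\
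c_n, & \text{if } c_nd_n\in K.
\end{cases}$$
Let $c$ be the limit of a convergent subsequence. Then $c\notin K$ by Lemma~\ref{open}. Also $c\leq c_n$ for every $n$, because the closed set $\dn c_n$ contains all $c_k$ with $k\geq n$.

Fix $n\in\w$. If $c_nd_n\notin K$, then $c\leq c_{n+1}\leq d_n$, so $cd_n=c$. If $c_nd_n\in K$, then $cd_n\in K$, since $cd_n\leq c_nd_n$. Thus $cD\subseteq A\cup\{c\}$, where $A=(cD)\cap K$, and consequently
$$\dn c=c\overline D\subseteq\overline{cD}\subseteq\overline A\cup\{c\}.$$
The last set is compact by Lemma~\ref{closure}. Hence its closed subset $\dn c$ is compact, which contradicts $c\notin K$.
\end{proof}

\section{Proof of the main result and final remarks}\label{secmain}

\begin{proof}[{\bf Proof of Main Theorem~\ref{main}}]
As a closed subspace of $S$, the topological semilattice $E(S)$ is regular, first-countable, countably compact and locally compact. It is separable, being the image of $S$ under the map $x\mapsto xx^{-1}$, which is continuous by Lemma~\ref{inversion}. So $E(S)$ is compact by Theorem~\ref{semilattice}, and $S$ is compact by Theorem~\ref{reduction}.
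\end{proof}

Theorems~\ref{reduction} and~\ref{semilattice} show that two of the hypotheses need only be imposed on the idempotents.

\begin{corollary}
Let $S$ be a first-countable countably compact inverse topological semigroup. If $E(S)$ is separable and locally compact, then $S$ is compact.
\end{corollary}

Bardyla~\cite[Section~5]{B} conjectured that Main Theorem~\ref{main} holds without local compactness. We do not settle this conjecture. However, as the proof above shows, $E(S)$ is Nyikos for every Nyikos inverse topological semigroup $S$. So by Theorem~\ref{reduction} the conjecture is equivalent to its special case for semilattices. Moreover, local compactness entered the proof of Theorem~\ref{semilattice} only through Lemma~\ref{open}, and $K(X)=X$ whenever $X$ is compact. This yields the following criterion.

\begin{corollary}
A Nyikos inverse topological semigroup $S$ is compact if and only if $K(E(S))$ is open in $E(S)$.
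\end{corollary}

\begin{thebibliography}{99}

\bibitem{AT} A. Arhangel'skii and M. Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{BB} T. Banakh and S. Bardyla, {\em Characterizing chain-compact and chain-finite topological semilattices}, Semigroup Forum 98 (2019), 234--250.

\bibitem{BBK} T. Banakh, R. Bonnet and W. Kubi\'s, {\em Means on scattered compacta}, arXiv:1309.2401.

\bibitem{BDG} T. Banakh, S. Dimitrova and O. Gutik, {\em Embedding the bicyclic semigroup into countably compact topological semigroups}, Topology Appl. 157 (2010), 2803--2814.

\bibitem{BG} T. Banakh and O. Gutik, {\em On the continuity of inversion in countably compact inverse topological semigroups}, Semigroup Forum 68 (2004), 411--418.

\bibitem{BGPR} T. Banakh, O. Gutik, O. Potiatynyk and A. Ravsky, {\em Metrizability of Clifford topological semigroups}, Semigroup Forum 84 (2012), 301--307; arXiv:1105.2806.

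\bibitem{B} S. Bardyla, {\em Countably compact inverse semigroups and Nyikos' problem}, Fund. Math. 272 (2026), 239--260. References in the text are to the version arXiv:2503.13666.

\bibitem{FR} S. P. Franklin and M. Rajagopalan, {\em Some examples in topology}, Trans. Amer. Math. Soc. 155 (1971), 305--314.

\bibitem{Howie} J. M. Howie, {\em Fundamentals of Semigroup Theory}, Clarendon Press, Oxford, 1995.

\bibitem{Ost} A. J. Ostaszewski, {\em On countably compact, perfectly normal spaces}, J. London Math. Soc. (2) 14 (1976), 505--516.

\end{thebibliography}

\end{document}
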